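# Power-Law Correlations in a Two-Dimensional Quantum Antiferromagnet with Random Stripes

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the $O(N)$ nonlinear sigma model, $N\ge3$, for a two-dimensional quantum antiferromagnet made of weakly coupled stripes. The stripe stiffnesses are independent random variables with an exponential tail. We prove that the ground state is paramagnetic and gapless. The quenched spin correlation function along the stripes lies between two power laws, with exponents proportional to the decay rate of the tail. The quenched staggered susceptibility is finite when this rate is large and infinite when it is small. No large-$N$ or saddle-point approximation is made. The proof rests on a renormalization inequality, which shows that a group of stripes loses its order at a length at most exponential in its stiffness.

## 1 Introduction

The nonlinear sigma model (NLSM) describes the long-wavelength physics of two-dimensional quantum antiferromagnets [1]. In the cuprates, doping can divide the plane into antiferromagnetic stripes [2]. An even-leg stripe behaves as a $(1+1)$-dimensional NLSM whose inverse coupling is proportional to its width [3]. Random widths therefore lead naturally to a random coupling with an exponential tail.

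Conceição and Marino [4] argued that disorder makes the quantum paramagnetic phase gapless. They averaged $e^{-2\Delta|x|}$ over a distribution of gaps behaving as $\Delta^{\nu-1}$ near zero, and obtained the decay $|x|^{-\nu}$. In that calculation each sample is homogeneous and gapped, and $\nu$ is an input. Power laws generated by the disorder within a sample were later predicted for randomly layered Heisenberg magnets, by a strong-disorder renormalization group at large $N$ [5], and supported by simulations [6]. To our knowledge they have not been proved. Rigorous multiscale methods for columnar disorder [7] give almost sure decay in percolation and Ising-type models, but not averaged power laws.

Even the mass gap of a single stripe was established only recently [8, 9, 10]. For $N=3$ and couplings at most $\beta$, the method of [8] bounds the correlation length by $e^{C\beta^2}$; see also [11]. This is too weak to give a power law. The exact mass is known for a homogeneous $O(4)$ layer [12], but that does not control coupled layers.

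Here we prove power-law decay for a coupled system. We use the Euclidean lattice NLSM, with unit vectors $\sigma_{\mathbf x,y}\in\mathbb R^N$. The index $y$ labels the stripe, and $\mathbf x=(x,\tau)$ gives the position along it and the imaginary time. The action is

$$
S=-\sum_y K_y\sum_{\langle \mathbf x,\mathbf x'\rangle}\sigma_{\mathbf x,y}\cdot\sigma_{\mathbf x',y}-J\sum_{\mathbf x,y}\sigma_{\mathbf x,y}\cdot\sigma_{\mathbf x,y+1}. \tag{1}
$$

The inverse couplings $K_y=1/g_0(y)\ge0$ are independent and identically distributed, with

$$
\lim_{t\to\infty}\frac1t\ln \mathbb P(K_y>t)=-\lambda,\qquad 0<\lambda<\infty . \tag{2}
$$

We take $\mathbf x\in(\mathbb Z/n\mathbb Z)^2$ with $n$ even, and $|y|\le n$. The zero-temperature quenched correlation function $\bar G(\mathbf x,y)$ is the limit of $\mathbb E\langle\sigma_{0,0}\cdot\sigma_{\mathbf x,y}\rangle$ along any subsequence $n\to\infty$ for which these averages converge.

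**Theorem.** *There is an absolute constant $c_0>0$, and a $J_0>0$ depending only on the law of $K_y$, such that the following hold for $N\ge3$ and $0\le J\le J_0$.*

*(i) $\bar G$ tends to zero in every direction, and as $|\mathbf x|\to\infty$,*

$$
|\mathbf x|^{-N\lambda/2\pi-o(1)}\le \bar G(\mathbf x,0)\le C\,|\mathbf x|^{-c_0\lambda}. \tag{3}
$$

*(ii) The quenched local spectral measure, defined by $\bar G((0,\tau),0)=\int e^{-\omega\tau}\bar\mu(d\omega)$, satisfies, as $\omega\to0$,*

$$
\omega^{N\lambda/2\pi+o(1)}\le\bar\mu([0,\omega])\le C\,\omega^{c_0\lambda}. \tag{4}
$$

*(iii) The staggered susceptibility $\bar\chi=N^{-1}\sum_{\mathbf x,y}\bar G(\mathbf x,y)$ is infinite for $\lambda<4\pi/N$ and finite for $\lambda>2/c_0$.*

*(iv) For some $\gamma>0$, almost every sample satisfies $\limsup_n\langle\sigma_{0,0}\cdot\sigma_{\mathbf x,0}\rangle\le e^{-|\mathbf x|^\gamma}$ for all large $|\mathbf x|$.*

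Thus a power-law distribution of low energies, assumed in [4], follows from the model.

Section 2 treats stiff stripes, which look ordered up to a large length. There we run the fourth-order rotation argument of [8] with the renormalized stiffness in place of the bare coupling, so that it can be iterated. Section 3 shows that only rare, heavy groups of stripes contribute to the stiffness at large scales. In the proofs, $C$ is an absolute constant unless it appears in a final bound on $\bar G$ or $\bar\mu$.

## 2 Renormalized Classical Region

**A stiff stripe.** Collect the spins above $\mathbf x$ into the vector $(\sqrt{K_y}\,\sigma_{\mathbf x,y})_y$, and absorb the $J$ terms into its single-site measure. The infrared bound [13] holds componentwise for any single-site measure. It bounds the Fourier transform of $\langle\sigma_{0,y}\cdot\sigma_{\mathbf x,y}\rangle$ at $\mathbf k\ne0$ by $N/(K_y\epsilon(\mathbf k))$, where $\epsilon(\mathbf k)=2\sum_\mu(1-\cos k_\mu)$. As $n\to\infty$,

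$$
1-\langle\sigma_{0,y}\cdot\sigma_{\mathbf x,y}\rangle\le\frac N{K_y}\int\frac{d^2k}{(2\pi)^2}\frac{1-\cos\mathbf k\cdot\mathbf x}{\epsilon(\mathbf k)}=\frac{N}{2\pi K_y}\big(\ln|\mathbf x|+O(1)\big). \tag{5}
$$

Correlations are nonnegative by Griffiths' inequality. We may therefore keep only the samples with $K_0>(1+\delta)N\ln|\mathbf x|/2\pi$. Using (2) and letting $\delta\to0$ proves the lower bound in (3), for every $J\ge0$.

**Comparison inequalities.** Until further notice $N=3$. Consider a finite graph with couplings $b_e\ge0$ and a set $B$ of spins pinned to $\mathbf e_1$. Choose an axis $u$, by default $\mathbf e_1$, and write $\sigma_v\cdot u=\pm\rho_v$.

Given the amplitudes $\rho$, the signs form an Ising model with couplings $d_e=b_e\rho_v\rho_{v'}$. The angles around $u$ form an independent XY model with couplings $b_e(1-\rho_v^2)^{1/2}(1-\rho_{v'}^2)^{1/2}$. An edge with equal signs is declared open with probability $1-e^{-2d_e}$. For $B=\emptyset$ this cluster representation gives

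$$
\langle\sigma_v\cdot\sigma_{v'}\rangle\le3P(v\leftrightarrow v'). \tag{6}
$$

We use the monotonicity argument of Campbell and Chayes [14], as in [10]. Allow different constants $b_e$ in the Ising and XY parts, identifications of signs or angles (infinite couplings), prescribed amplitudes, and single-site weights $\psi_v(\rho_v)$. The density of $\rho$ is proportional to $Z_{\rm Ising}Z_{\rm XY}\prod\psi_v$.

Both $\ln Z$ have nonnegative first and second derivatives in their couplings [15]. Hence the density is log-supermodular in the amplitudes, the Ising constants and minus the XY constants. Given $\rho$, the open edges increase stochastically with $d_e$. By Holley's inequality, amplitudes and open edges therefore increase when we raise Ising constants or prescribed amplitudes, lower XY constants, or multiply $\psi_v$ by an increasing function. This has three consequences.

(a) Pinning more spins raises the probability of increasing events. In particular, increasing events in regions with disjoint interiors have joint probability at most the product of their probabilities with pinned boundaries.

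(b) Condition on the amplitudes outside a set $U$, on the edges with no endpoint in $U$, and on all edges from $U$ to a set $\mathcal C$ being closed. The law in $U$ is then dominated by the model with $\mathcal C$ deleted and the other neighbours of $U$ pinned. Indeed, a closed edge leaves only its XY coupling and the decreasing single-site weight $e^{-d_e}$.

(c) For $u=\mathbf e_2$, pinned spins act only on the XY part. Hence $\langle\sigma^{(2)}_v\sigma^{(2)}_{v'}\rangle$ is at most $P(v\leftrightarrow v')$ in the free model with $B$ deleted.

**The stiffness.** Let $T_i$ be the generator of rotations about $\mathbf e_i$, so that $[T_1,T_2]=T_3$. For skew matrices $A_e$ on the oriented edges $e=(v,v')$, put

$$
W(A)=\Big\langle\exp\sum_e b_e\,\sigma_v\cdot(e^{A_e}-1)\sigma_{v'}\Big\rangle . \tag{7}
$$

Then $W(A)\le1$. To see this, expand the twisted partition function in the $b_e$ and integrate the spins by pairing indices. Every term is a positive multiple of a product of traces and $11$-entries of rotation matrices, and so is largest at $A=0$.

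For a real edge function $w$, the stiffness is the quadratic form $Q(w)=-\partial_t^2W(twT_3)|_{t=0}$. It satisfies $0\le Q(w)\le\sum b_ew_e^2$. A rotation of the spins shows that $Q(w+df)=Q(w)$ if $f$ vanishes on $B$, where $(df)_e=f_{v'}-f_v$.

We take two facts from [10, Proposition 3.3 and Lemmas 3.1, 3.2]. First, on any finite graph, $Q(df)$ does not decrease when $B$ is enlarged. Second, if $B=B_0\cup B_1$ and $f=i$ on $B_i$, then

$$
P(B_0\leftrightarrow B_1)\le2Q(df). \tag{8}
$$

The proof of (8) uses no geometry. The probability of no connection is $W(\pi\,df\,T_3)$, and $W(t\,df\,T_3)$ is the characteristic function of a symmetric integer variable of variance $Q(df)$.

Now partition the edges into cells $c$, and let $\eta$ be the spins on a set containing $B$ and all vertices shared by cells. Then $W=\langle e^H\rangle$ with $H=\sum_cH_c$, where $e^{H_c}$ is the conditional mean, given $\eta$, of the factor of $c$ in (7). Let $Q_c$ be the stiffness of cell $c$ with its $\eta$-spins pinned. We claim that for $i=1,2,3$,

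$$
-\partial_t^2H_c(twT_i)|_{t=0}\le\langle k_c\,|\,\eta\rangle . \tag{9}
$$

Here the $k_c\ge0$ are jointly dominated by independent variables with means $Q_c(w)$, each bounded by $\sum_{e\in c}b_ew_e^2$. In particular $Q(w)\le\sum_cQ_c(w)$.

To prove this, take $u=\mathbf e_i$ and condition on all $\sigma_v\cdot u$. Let $Z(A)$ be the XY partition function of the cell with zero boundary angles and real phase shifts $A_e$. Write the angles of two copies as $\vartheta\pm\vartheta'$, as in [15]. Then $Z(A+A')Z(A-A')$ is the integral of

$$\exp\sum_e2\tilde b_e\cos(d\vartheta+A)_e\cos(d\vartheta'+A')_e,$$

where $\tilde b_e$ are the XY couplings. Expanding the exponential shows that this is a positive semidefinite kernel in $(A,A')$. The Cauchy–Schwarz inequality and a change of variables give the XY version of an inequality of [16]:

$$
Z(A)^2Z(A')^2\le Z(A+A')\,Z(A-A')\,Z(0)^2 . \tag{10}
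$$

Take $A'=tw$ and let $t\to0$. It follows that $-\partial_t^2\ln Z(A+tw)$ at $t=0$ is at most its value $k_c$ at $A=0$. Arbitrary boundary angles are a special case of $A$. Averaging over the components $\sigma_v\cdot u$ only adds a variance to $\partial_t^2H_c$, so (9) follows.

The ratio $Z(A)/Z(0)$ is nonincreasing in each $\tilde b_e$ [17], so $k_c$ is a nonincreasing function of $\rho$. By monotonicity, $\rho$ dominates the amplitudes obtained by pinning all of $\eta$ to one direction perpendicular to $u$. In that model the cells are independent and $k_c$ has mean $Q_c(w)$. This proves the claim.

**The renormalization inequality.** Consider a slab $\mathbb Z^2\times I$, with $I$ a finite interval of stripes. Allow arbitrary couplings bounded by those in (1), possibly after deleting some stripes. Let $\beta$ bound the sum of the remaining $K_y$; we may take $\beta$ larger than any fixed constant. Functions and edge functions on $\mathbb Z^2$ are copied to every stripe, and $w=0$ on edges between stripes.

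Let $\kappa(\ell)$ be the supremum of $Q(dx/\ell)$ and $Q(d\tau/\ell)$ over the allowed couplings on $[0,\ell]^2\times I$, with the spins above the boundary of the square pinned. Our cells will be such squares, with shared edges assigned to one of them.

Suppose that $|w|\le\omega$ on a cell, and that $w$ varies by at most $\omega/m$ between parallel edges. Comparing $w$ with a constant gives

$$
Q_c(w)\le C\big(\kappa(\ell)+\beta/m^2\big)\,\ell^2\omega^2 . \tag{11}
$$

Put $\bar\kappa=1+\kappa(\ell)$. We shall prove that, for integers $m\ge\beta^2$ and $p\ge1$,

$$
\kappa(L)\le C\,\bar\kappa^2/p,\qquad L=2^pm\ell . \tag{12}
$$

*Step 1: estimates on a block.* Tile $[0,L]^2$ by blocks of side $m\ell$, each containing $m^2$ cells. On a block, the gradient of a bilinear function is a combination of the gradients $\varepsilon_1,\varepsilon_2,\varepsilon_3$ of $x/m\ell$, $\tau/m\ell$ and $x\tau/(m\ell)^2$, with the origin at a corner.

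Let $H^{(k)}$ be a $k$-th derivative at zero of the block's part of $H$, in directions chosen among the six fields $\varepsilon_iT_1,\varepsilon_iT_2$. With norms taken in the Gibbs measure, we claim that

$$
\|H^{(2)}\|_2\le C\bar\kappa,\qquad \|H^{(3)}\|_2+\|H^{(4)}\|_2\le C. \tag{13}
$$

Let $A$ be a bounded combination of the six fields. Let $E_c(t)$ be the exponent in (7) for the field $tmA$ restricted to $c$, and put $\Lambda_c(t)=\langle e^{E_c(t)}|\eta\rangle$. The derivatives of $E_c$ of orders $2$ to $4$ are bounded pointwise by $C\beta$. Together with $W\le1$, this gives $\langle e^{tE_c'(0)}\rangle\le e^{C\beta t^2}$.

Consequently $\|\Lambda_c^{(k)}(t)\|_q\le C_q\beta^{k/2}$ for $k\le4$, $|t|\le\beta^{-1/2}$ and every finite $q$. The same bound holds for the derivatives of $\ln\Lambda_c$ at zero. Summing over cells and polarizing gives $\|H^{(k)}\|_2\le Cm^{2-k}\beta^{k/2}$, which proves (13) for $k=3,4$.

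For $k=2$, put $t^2=1/(m\beta)$ and $Y_c=\frac12[\Lambda_c(t)+\Lambda_c(-t)]-1$. Then

$$Y_c\ge e^{-C\beta t^2}-1\ge-\tfrac12,\qquad \|Y_c\|_4\le C/m,\qquad \|Y_c-\tfrac12t^2\Lambda_c''(0)\|_2\le C/m^2 .$$

The mean of $\prod_c(1+Y_c)$ is an average of values of $W$, so it is at most $1$. Hence the positive part of $\sum_c\ln(1+Y_c)$ has bounded $L^2$ norm. Now $Y_c\le\ln(1+Y_c)+Y_c^2$, and $(\ln\Lambda_c)''\le\Lambda_c''$ at zero. The positive part of $H^{(2)}(A,A)$ therefore has norm at most $C/(mt)^2\le C$.

When $A$ is one of the six fields, (9) bounds the norm of the negative part by that of a sum of $m^2$ independent variables. Each is at most $C\beta/m^2$, and their total mean is at most $C\bar\kappa$ by (11). This norm is thus at most $C\bar\kappa$, which controls the diagonal entries of $H^{(2)}$. The bound on the positive part, applied to sums and differences of two fields, then controls the other entries. This proves (13).

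Call $f$ *admissible* if it is bilinear on every block and vanishes on the boundary of $[0,L]^2$. Let $\hat f$ be the vector of coefficients of $df$, three for each block.

For $i=1,2$, the variable $X=DH(df\,T_i)$ is the derivative of the log-density of $\eta$ along the rotations $e^{tf_vT_i}$. These preserve the uniform measure, so integration by parts gives $\langle X^4\rangle=-3\langle X^2D^2H(df\,T_i,df\,T_i)\rangle$. By (13),

$$
\|X\|_4^2\le C\bar\kappa\,|\hat f|^2 . \tag{14}
$$

*Step 2: the fourth derivative.* This step follows [8, Section 2], with (13) and (14) replacing the bare bounds. For admissible $f_i,g_i$ and real $c_i$, define

$$S(f,g)_e=\tfrac12(f_vg_{v'}-g_vf_{v'}),\qquad \alpha=\sum_ic_iS(f_i,g_i),\qquad M=\sum_ic_i\,\hat f_i\otimes\hat g_i .$$

If a skew-matrix function $F$ vanishes on $B$, rotating the spins gives $W(dF)=W(\tilde A)$, where

$$\tilde A_e=\ln(e^{F_v}e^{F_{v'}-F_v}e^{-F_{v'}})=\tfrac12[F_v,F_{v'}]+O(F^3).$$

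Also $DW(0)=0$, since $W$ is maximal at zero. Differentiate in the four directions $df_iT_1,\ dg_iT_2,\ df_jT_1,\ dg_jT_2$, and sum with weights $c_ic_j$. The result is

$$
Q(\alpha)=-\sum_{i,j}c_ic_j\,D^4W-\sum_{i,j}c_ic_j\,Q\big(S(f_i,g_j),S(f_j,g_i)\big). \tag{15}
$$

On the other hand, $D^4W$ is the mean of a sum of products of derivatives of $H$, one product for each partition of $\{1,2,3,4\}$. Four of these make up $(H_1H_2+H_{12})(H_3H_4+H_{34})$, whose weighted sum is a square.

In the other eleven terms, expand each derivative of order at least two over blocks. Each remaining first derivative is then evaluated on a row or column of $M$, which is the coefficient vector of an admissible function. Hölder's inequality, (13) and (14) give the following bounds, with $\|M\|$ the Hilbert–Schmidt norm.

| Type of term | Number | Bound on the weighted sum |
|---|---|---|
| $H_{13}H_2H_4$ | 4 | $C\bar\kappa^2\Vert M\Vert^2$ |
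| $H_{13}H_{24}$ | 2 | $C\bar\kappa^2\Vert M\Vert^2$ |
| $H_{123}H_4$ | 4 | $C\bar\kappa^{1/2}\Vert M\Vert^2$ |
| $H_{1234}$ | 1 | $C\Vert M\Vert^2$ |

For example, the first type is a sum of terms $H^{(2)}_{ee'}X(M_{e\cdot})X(M_{e'\cdot})$, with $e,e'$ in the same block. Its mean is at most $C\bar\kappa^2\sum_e|M_{e\cdot}|^2$ in absolute value. Discarding the square, we obtain

$$
-\sum_{i,j}c_ic_j\,D^4W\le C\bar\kappa^2\|M\|^2 . \tag{16}
$$

*Step 3: the test functions.* Let $f$ be $x/L$ or $\tau/L$. For each of the $p$ scales $s=m\ell,2m\ell,\dots,L/2$, let $\phi^s_z$ be the bilinear hat function at an interior node $z$ of the mesh $s\mathbb Z^2$. Take indices $i=(s,z,z')$ with $|z-z'|_\infty\le s$, and put

$$f_i=\phi_z^s,\qquad g_i=\phi^s_{z'},\qquad c_i=f(z')-f(z).$$

Let $\alpha_s$ be the contribution of scale $s$ to $\alpha$. On mesh squares away from the boundary, the hats sum to one and reproduce $f$. Hence $\alpha_s=df$ exactly there. On the remaining squares $|\alpha_s|\le C/L$, and (11) gives $Q(\alpha_s-df)\le C\bar\kappa s/L$. Therefore

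$$p\,Q(df)^{1/2}\le Q(\alpha)^{1/2}+C\bar\kappa^{1/2}.$$

Now let $i$ have scale $s$ and $j$ have scale $s'\ge s$. For each $i$ and $s'$, only boundedly many $j$ have overlapping supports. For these, $|\hat f_i\cdot\hat f_j|$ and $|\hat g_i\cdot\hat g_j|$ are at most $Cs/s'$.

Moreover, $S(f_i,g_j)$ differs from $\frac12(f_{i,v}+f_{i,v'})\,dg_j$ by the gradient of a function vanishing on $B$. So (11) gives $Q(S(f_i,g_j))\le C\bar\kappa(s/s')^2$, and likewise for $S(f_j,g_i)$. Finally, $|c_i|\le s/L$, and there are $O(L^2/s^2)$ indices at scale $s$.

Thus $\|M\|^2$, and the last sum in (15) divided by $\bar\kappa$, are both bounded by

$$
C\sum_{s\le s'}\frac{L^2}{s^2}\,\frac sL\,\frac{s'}L\Big(\frac s{s'}\Big)^2\le Cp . \tag{17}
$$

Equations (15)–(17) give $Q(\alpha)\le C\bar\kappa^2p$, which proves (12).

**The correlation length.** Let $m$ be a power of two comparable to $\beta^2$. Taking $p$ to be a fixed multiple of $\bar\kappa$ in (12) halves $\bar\kappa$, as long as $\bar\kappa\ge4$. We repeat this, and then apply (12) once more with $p$ of order $1/\varepsilon$. This makes $\kappa$ smaller than any prescribed multiple of $\varepsilon$.

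On the annulus $s\le|\mathbf x|_\infty\le2s$, choose $f$ equal to $1$ and $0$ on the two boundaries and bilinear on the twelve squares of side $s$. By (8) and (11), there is an $\ell_*=2^j\ell$ with

$$
j\le C\big(\bar\kappa+1/\varepsilon+\ln\beta\,\ln2\bar\kappa\big) \tag{18}
$$

such that, for $s=\ell_*,2\ell_*,4\ell_*,\dots$, the pinned annulus is crossed with probability at most $\varepsilon$.

Since $\kappa(1)\le2\beta$, order is lost by the length $e^{C\beta}$. More importantly, (18) is linear in the stiffness at *any* starting scale, and the bare coupling enters only through its logarithm.

## 3 Quantum Paramagnetic Phase

**Heavy groups of stripes.** Put $a=\max(200,\lambda)$ and

$$
\theta_k=32^k\theta_0,\qquad \ell_k=2^{C_*\theta_k},\qquad h_k=32^{k(k+1)},\qquad J_0=\ell_0^{-a-3}. \tag{19}
$$

The absolute integer $C_*$ is fixed below. The integer $\theta_0$ is then taken large, depending on the law of $K_y$. In particular, $\theta_k$ and $h_{k+1}$ are smaller than $\ell_k^{1/10}$.

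We sort the stripes by a hierarchical clustering of the kind used in [18]. The weight of a set $Y$ of stripes is $K(Y)=\sum_{y\in Y}K_y$. Let $S_0=\{y:K_y\ge\theta_0\}$. Given $S_{k-1}$, link two of its stripes if their distance is at most $2h_k$. Let $S_k$ be the union of the resulting clusters of weight at least $\theta_k$. By construction:

- A stripe outside $S_k$ has $K_y<\theta_k$.
- In an interval of length $2h_k$, the stripes of $S_{k-1}\setminus S_k$ have total weight less than $\theta_k$. There are at most $32^k$ of them.
- For $j<k$, every stripe of $S_j\setminus S_k$ is at distance more than $2h_{j+1}$ from $S_k$.

To estimate $\mathbb P(y\in S_k)$, call $\{y\}$ a $0$-set if $y\in S_0$. A $k$-set is a finite union of successive $(k-1)$-sets, separated by distances at most $2h_k$, with weight at least $\theta_k$.

Put $s_k=\frac\lambda4(1+2^{-k-1})$. Let $\mathcal Z_k$ be the expected sum of $e^{s_kK(Y)}$ over the $k$-sets with $\min Y=0$. Independence gives

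$$\mathcal Z_k\le e^{-(s_{k-1}-s_k)\theta_k}\sum_{j\ge1}(2h_k)^{j-1}\mathcal Z_{k-1}^{\,j}.$$

By (2), $\mathcal Z_0\to0$ as $\theta_0\to\infty$. Also $(s_{k-1}-s_k)\theta_k=16^k\lambda\theta_0/8$. For large $\theta_0$, induction therefore gives $\mathcal Z_k\le1/(4h_{k+1})$.

We have $|Y|\le K(Y)/\theta_0\le e^{\lambda K(Y)/8}$. By translation invariance, a given stripe thus lies in a $k$-set of weight at least $t$ with probability at most $e^{-\lambda t/8}$. Letting $t\to\infty$ shows inductively that all clusters are almost surely finite. Taking $t=\theta_k$ gives

$$
\mathbb P(y\in S_k)\le e^{-\lambda\theta_k/8}. \tag{20}
$$

**Decay away from the heavy groups.** Let $\mathcal B_k(z)=z+[-\ell_k,\ell_k]^2\times[-h_k,h_k]$. Delete the stripes in $S_k$, pin the boundary of this box, and allow any couplings bounded by those in (1). We prove by induction on $k$ that, for every site $z$,

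$$
P\big(z\leftrightarrow\partial\mathcal B_k(z)\big)\le\ell_k^{-a}. \tag{21}
$$

Take $z=(0,y)$ and $I=[y-h_k,y+h_k]$. For $k\ge1$, put $Y=(S_{k-1}\setminus S_k)\cap I$. In the cylinder $[-\ell_k/2,\ell_k/2]^2\times I$, let $\mathcal C$ be the set of sites joined to the top or bottom by an open path inside the cylinder. If $z\leftrightarrow\partial\mathcal B_k(z)$, then either $z\in\mathcal C$, or $z$ is joined to the side of the cylinder without meeting $\mathcal C$.

*Escape across the stripes.* For $k=0$, the event $z\in\mathcal C$ requires an open edge between stripes. Its probability is at most $4J(\ell_0+1)^2\le\frac12\ell_0^{-a}$.

For $k\ge1$, each half of $I$ contains at least $32^k+64$ disjoint windows of $2h_{k-1}+1$ stripes. At least $64$ of these miss $Y$. A path to the top or bottom visits the middle stripe of each such window on its way, and leaves the box $\mathcal B_{k-1}$ around the visited site. By (a) and the induction hypothesis,

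$$P(z\in\mathcal C)\le2\big[(\ell_k+1)^2\ell_{k-1}^{-a}\big]^{64}\le\tfrac12\ell_k^{-a}.$$

*The stiffness of the slab.* For the slab $I$, with $S_k$ deleted, we claim that

$$
\kappa(\ell)\le6\theta_k,\qquad \ell=\ell_{k-1}^7\quad(\ell=1\text{ if }k=0). \tag{22}
$$

For $k=0$ this is the bare bound. For $k\ge1$ the bare weight of the slab can be far larger than $\theta_k$, and we must show that only $Y$ contributes.

Let $f=x/\ell$ or $\tau/\ell$. Enlarge the pinned set to $B'$ by adding the stripes of $Y$, which can only raise $Q(df)$. Differentiate twice with respect to the angles of the pinned spins, and use invariance under $f\to f+\text{const}$. This gives

$$
Q(df)=\sum_{e\subset B'}b_e(df)_e^2+\frac12\sum_{(v,\zeta),(v',\zeta')}b_{v\zeta}\,b_{v'\zeta'}\,(f_v-f_{v'})^2\,\big\langle\sigma^{(2)}_\zeta\sigma^{(2)}_{\zeta'}\big\rangle , \tag{23}
$$

where the edges in the second sum join $v,v'\in B'$ to $\zeta,\zeta'\notin B'$. The first sum is at most $2\theta_k+1$.

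By (c), the correlation in the second sum is at most $P(\zeta\leftrightarrow\zeta')$ in a free model from which all of $S_{k-1}$ has been deleted. Define

$$\Sigma(\zeta)=\sum_{(v',\zeta')}b_{v'\zeta'}\,\big(|\mathbf x_\zeta-\mathbf x_{\zeta'}|_\infty+2\big)^2P(\zeta\leftrightarrow\zeta').$$

The second sum is then at most $\ell^{-2}\sum_{(v,\zeta)}b_{v\zeta}\Sigma(\zeta)$.

In $\Sigma(\zeta)$, the sites of $\mathcal B_{k-1}(\zeta)$ contribute at most $\ell_{k-1}^5$. By (21) at level $k-1$, the others contribute at most $\ell_{k-1}^{29-a}\le1$. There are at most $4\ell|I|$ edges $(v,\zeta)$ at the side of the square, each with $b_{v\zeta}\le\theta_{k-1}$. Their total contribution to (23) is at most $1$.

The other edges leave a stripe of $Y$. There are at most $2|Y|\ell^2$ of them, and they have $b_{v\zeta}\le J$. For their endpoints $\zeta$, the separation property shows that $\mathcal B_j(\zeta)$ contains no undeleted stripe of $S_j$, for every $j\le k-1$. So (21) applies at all these levels, and

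$$\Sigma(\zeta)\le\ell_0^5+\sum_{j=1}^{k-1}\ell_j^5\ell_{j-1}^{-a}+1\le2\ell_0^5 .$$

These edges contribute at most $4J\ell_0^5|Y|\le\theta_k$. This proves (22).

*Escape along the stripes.* By (b), conditionally on $\mathcal C$ we may delete $\mathcal C$ and pin the rest of the side of the cylinder. The result is an allowed model on the slab $I$.

Apply (18) with (22), $\beta=(2h_k+1)\theta_k$ and $\varepsilon=2^{-3a}$. For large $\theta_0$ it gives $j\le C_1\theta_k$, with $C_1$ an absolute integer. Fix $C_*=4C_1$. Then $\ell_*\le\ell_k^{7/32+1/4}\le\ell_k^{1/2}$.

A path to the side crosses at least $\log_2(\ell_k^{1/2}/2)$ of the dyadic annuli. By (a), its probability is at most $(\ell_k^{1/2}/2)^{-3a}\le\frac12\ell_k^{-a}$. Adding the two escape probabilities proves (21).

**The quenched correlation function.** We return to general $N\ge3$. Conditioning on the last $N-3$ spin components leaves an $O(3)$ model with weaker couplings, as in [8, 10]. Our bounds are uniform in such couplings, so they apply with the factor $3$ in (6) replaced by $N$.

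If $S_k$ misses $[-h_k,h_k]$, we use (21). Otherwise we bound the correlation by $1$ and use (20). For every $(\mathbf x,y)\notin\mathcal B_k(0)$, this gives

$$
\bar G(\mathbf x,y)\le N\ell_k^{-a}+(2h_k+1)e^{-\lambda\theta_k/8}\le C\,\ell_{k+1}^{-c_0\lambda},\qquad c_0=\frac1{256\,C_*}. \tag{24}
$$

Choosing $\ell_k<|\mathbf x|_\infty\le\ell_{k+1}$ gives the upper bound in (3). This completes the proof of (i).

The box $\mathcal B_{k+1}(0)$ has $\ell_{k+1}^{2+o(1)}$ sites. Hence (24) makes $\bar\chi$ finite when $c_0\lambda>2$. The lower bound in (3) makes it infinite when $N\lambda/2\pi<2$. This proves (iii).

Reflection positivity in $\tau$, through sites and through bonds, survives averaging and limits. It gives the representation in (ii), with $\bar\mu$ a probability measure on $[0,\infty]$. Therefore

$$e^{-\omega\tau}\bar\mu([0,\omega])\le\bar G((0,\tau),0)\le\bar\mu([0,\omega])+e^{-\omega\tau}.$$

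Take $\tau\simeq1/\omega$ in the first inequality and $\tau\simeq\omega^{-1}\ln^2\omega$ in the second. Then (4) follows from (3).

The same reasoning applied to (5) shows that almost every individual sample is gapless, since it contains stripes with arbitrarily large $K_y$.

For (iv), put $D_k=e^{\lambda\theta_k/16}$. By (20) and the Borel–Cantelli lemma, $S_k$ almost surely misses $[-D_k,D_k]$ for all large $k$. Choose $k$ with $\ell_k\le|\mathbf x|_\infty^{1/2}<\ell_{k+1}$.

On an open path from $z_0=0$ to $(\mathbf x,0)$, let $z_{i+1}$ be the site following the last visit to the box of twice the size of $\mathcal B_k(z_i)$. The boxes $\mathcal B_k(z_i)$ are disjoint, and there are at most $\ell_k^3$ choices for each new site. The first

$$q=\big\lfloor\min\big(|\mathbf x|_\infty/3\ell_k,\ D_k/3h_k\big)\big\rfloor-1$$

boxes avoid $S_k$, and the path leaves each of them. By (a) and (21), the connection probability is at most $\ell_k^{(3-a)q}$. Since $q$ exceeds a fixed positive power of $|\mathbf x|$, (iv) follows.

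## 4 Concluding Remarks

We have proved that a connected two-dimensional NLSM with independent random stripes has a paramagnetic, gapless ground state with algebraic quenched correlations. This holds for the physical value $N=3$. By (iv), the power law is carried by rare stripes, and typical correlations decay much faster. The staggered susceptibility can diverge inside the paramagnetic phase, as predicted in [5].

The result has three limitations. It requires small $J$, so it does not reach the transition to Néel order. It determines the exponent only up to a constant factor; asymptotic freedom suggests the value $(N-2)\lambda/2\pi$ as $J\to0$. It also concerns stripe disorder. For disorder with short-range correlations in both spatial directions, rare-region arguments predict much weaker singularities [19], and we make no claim of a power law in that case.
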